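\documentclass[11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\EE}{\mathsf E}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nr}{Nr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
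\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Superspecial abelian varieties]{On superspecial abelian varieties of dimension three and higher over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit formula for the number of superspecial abelian threefolds over every finite field $\F_q$, $q=p^a$. In arbitrary dimension $d$ we prove a class number formula, and deduce that for even $a$ the count is a quasi-polynomial in $p$ of degree at most two. We also find the order of magnitude of its logarithm, uniformly in $d$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^a$. An abelian variety over $\F_q$ is \emph{superspecial} if it becomes a product of supersingular elliptic curves over $\overline\F_q$. This paper concerns the size of the set $\Sp_d(\F_q)$ of $\F_q$-isomorphism classes of such varieties of dimension $d$.

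The case $d=1$ goes back to Deuring and Waterhouse \cite{Wat}. Xue, Yang and Yu \cite{XYY1} showed that $|\Sp_d(\F_q)|$ depends only on $d$, $p$ and the parity of $a$. Building on \cite{XYYinv,XYYecnf}, they computed it for $d=2$ and odd $a$. Surfaces with even $a$ were counted in \cite{XYY2,XYZ}. In higher dimension, Yu \cite{Yu} treated the isogeny class of $\sqrt{-p}$, and there are algorithms for various individual isogeny classes \cite{BKM,Mar}. We know of no earlier formula for $|\Sp_d(\F_q)|$ with $d\ge3$. For even $a$, the introduction of \cite{XYY2} asks for the main term and the error terms as $p$ or $d$ varies.

We write $h(K)$ for the class number of a number field $K$, and $h(\sqrt{-p})$ for that of $\Q(\sqrt{-p})$. Following \cite{XYY1}, put $F=\Q(\sqrt p)$, $K_{m,j}=\Q(\sqrt m,\sqrt{-j})$ and
\[
\varpi_m=3\,[O_{\Q(\sqrt m)}^\times:\Z[\sqrt m]^\times]^{-1}\in\{1,3\}\qquad (m\equiv1 \bmod 4).
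\]
One has $\varpi_m=3$ if $m\equiv1\pmod 8$. Let $Q(K)\in\{1,2\}$ be the Hasse unit index of a CM field $K$, and set
\[
\kappa=2+\frac2{Q(K_{2p,1})}\quad(p\ne2),\qquad
\lambda=\begin{cases}1+4/Q(K_{3p,3})&\text{if }p\equiv1\pmod3,\\ 3+2/Q(K_{3p,3})&\text{if }p\equiv2\pmod 3.\end{cases}
\]
The first two theorems settle dimension three over all finite fields.

\begin{thm}\label{odd}
Let $q$ be an odd power of $p$.
\begin{enumerate}
\item $|\Sp_3(\F_q)|=57,\,108$ for $p=2,\,3$, respectively.
\item For $p\ge5$ we have
\[
|\Sp_3(\F_q)|=h(\sqrt{-p})\Big(c_0\zeta_F(-1)h(F)+\sum_{j=1}^3c_jh(K_{p,j})+c_4h(K_{2p,1})+c_5h(K_{3p,3})+c_6\Big)+e_p,
\]
where $e_5=24/5$, $e_7=2$, $e_p=0$ for $p>7$, and the $c_j$ are as follows.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
p\bmod8&c_0&c_1&c_2&c_3&c_4&c_5&c_6\\\hline
1&92&4&0&16/3&\kappa&\lambda&1\\
5&(165\varpi_p+1)/2&(13\varpi_p+1)/4&0&16/3&\kappa&\lambda&1\\
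3&23&99/2&5/2&16/3&3\kappa+4&16\lambda&6\\
7&13&16&3/2&8/3&\kappa+4&2(\varpi_{3p}+1)\lambda&4\\\hline
\end{array}
\]
\end{thm}

For even exponents put
\[
\mu=\frac{p-1}{12},\qquad x=1-\Big(\frac{-3}p\Big),\qquad y=1-\Big(\frac{-4}p\Big),\qquad h_0=\mu+\frac x3+\frac y4 .
\]
Let $n\in\{5,7,8,9,12\}$. If $p\nmid n$ and $p$ has order $f$ modulo $n$, put $z_n=2^{\varphi(n)/f}$ for even $f$ and $z_n=0$ for odd $f$. If $p\mid n$, put $z_n=1$ for $n\ne12$ and $z_{12}=3$.

\begin{thm}\label{even}
Let $q$ be an even power of $p$.
\begin{enumerate}
\item $|\Sp_3(\F_q)|=294,\,298$ for $p=2,\,3$, respectively.
\item For $p\ge5$ we have
\[
|\Sp_3(\F_q)|=P(p)+16h_0z_5+(8h_0+2y)z_8+(2h_0+4x+2y)z_{12}+2z_7+2z_9,
\]
where
\[
P(p)=\begin{cases}
(17p-5)/6&\text{if }p\equiv1\pmod{12},\\
(40p^2+161p+1723)/18&\text{if }p\equiv5\pmod{12},\\
(46p^2+49p+643)/18&\text{if }p\equiv7\pmod{12},\\
(86p^2+535p+3761)/18&\text{if }p\equiv11\pmod{12}.
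\end{cases}
\]
\end{enumerate}
\end{thm}

In arbitrary dimension, Theorem~\ref{formula} expresses the number of superspecial members of any isogeny class, for any $p$, through class numbers and fixed point counts on an explicit finite set. It leads to the following result, in which $F_n=\Q(\sqrt{p\zeta_n})$.

\begin{thm}\label{alld}
Let $d\ge2$. There is an integer $N=N(d)$ such that the following hold for $p>2d+1$.
\begin{enumerate}
\item If $a$ is odd, then
\[
|\Sp_d(\F_q)|=\sum_I\Big(b_I+b'_Ih(F)+b_{I,0}\zeta_F(-1)h(F)+\sum_{j=1}^3b_{I,j}h(K_{p,j})\Big)\prod_{n\in I}h(F_n),
\]
where $I$ runs over the sets of integers $n\ge2$ with $\sum_{n\in I}\varphi(n)\le d$. The coefficients lie in a finite subset of $\Q_{\ge0}$ depending only on $d$. They are determined by $p\bmod N$ and by the reductions modulo $N$ of the unit groups listed in Section~\ref{oddd}. For every $\varepsilon>0$,
\[
p^{\frac12\lfloor (d+5)/2\rfloor-\varepsilon}\ll_{d,\varepsilon}|\Sp_d(\F_q)|\ll_{d,\varepsilon}p^{d/2+1+\varepsilon}.
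\]
\item If $a$ is even, then on each residue class modulo $N$ the number $|\Sp_d(\F_q)|$ is a polynomial in $p$. Its degree is $2$ if $d$ is even, or $p\equiv3\pmod4$, or $p$ is a quadratic nonresidue modulo some prime $\ell\le2d-3$ with $\ell\equiv3\pmod4$. Otherwise its degree is $1$.
\end{enumerate}
\end{thm}

Part (2) answers the question of \cite{XYY2} for varying $p$. The next theorem allows both parameters to vary.

\begin{thm}\label{uniform}
For all $d\ge2$ and all $q=p^a$ we have, with absolute implied constants,
\[
\log|\Sp_d(\F_q)|\asymp\begin{cases}d^2+d\log p&\text{if $a$ is odd,}\\ d^2+\log p&\text{if $a$ is even.}\end{cases}
\]
\end{thm}

For $d\ge4$ the coefficients in Theorem~\ref{alld} are given by finite orbit counts, which we do not evaluate. Nor do we find the best constants in Theorem~\ref{uniform}.

Our starting point is the lattice description of \cite{XYY1}. In \cite{XYY1,XYY2,XY} one classifies the genera of lattices and computes a class number for each. We use the same arithmetic tools, namely strong approximation and Eichler's theory of optimal embeddings, but apply them to all genera at once through Burnside's lemma. Non-isotypic lattices are counted as extensions, a standard device for integral representations \cite[\S34]{CR}; compare the resultant methods surveyed in \cite{Howe}.

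Section~\ref{sec:lat} proves the general formula. Sections~\ref{sec:odd} and~\ref{sec:even} treat threefolds over $\F_p$ and $\F_{p^2}$. Section~\ref{sec:all} proves Theorems~\ref{alld} and~\ref{uniform}. The computations with units and local lattices are collected in Section~\ref{sec:arith}.

\section{Lattices and class numbers}\label{sec:lat}

\subsection{The lattice description}
By \cite[Theorem 1.3]{XYY1} we may assume that $q=p$ or $q=p^2$.

Let $q=p$. A \emph{type} $\tau$ is a supersingular isogeny class. Let $\pi$ be its Frobenius, $\cE=\prod\cE_i$ its endomorphism algebra and $K=\Q[\pi]=\prod K_i$ the center. The element $u=\pi^2/p$ has finite order. Put $\cR=\Z[\pi,u]$. Let $V_\ell$ be the rational Tate module, or the rational Dieudonn\'e module if $\ell=p$. Its $i$-th component is free over $K_i\otimes\Q_\ell$, of a rank $k_i$ independent of $\ell$. We have $\cE_i=\Mat_{k_i}(K_i)$ unless $K_i=F$. In that case $\cE_i=\Mat_{k_i/2}(D_F)$, where $D_F$ is the quaternion $F$-algebra ramified only at the real places. A member of $\tau$ is superspecial exactly when its Dieudonn\'e module is stable under $u$ \cite[\S5.1]{XYY1}.

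Let $q=p^2$, and let $\cO$ be a maximal order of the quaternion $\Q$-algebra $D$ ramified at $p$ and $\infty$. For $d\ge2$, the set $\Sp_d(\F_q)$ classifies right $\cO$-lattices of rank $d$ with an automorphism $u$ of finite order \cite[Theorem 6.11]{XYY1}. A \emph{type} of dimension $d$ is now an isomorphism class of pairs $(V,u)$ with $V=D^d$. Put $K=\Q[u]=\prod K_i$, $\cR=\Z[u]\otimes\cO^{\rm opp}$ and $\cE=\End_\cR(V)=\prod\cE_i$. Let $2k_i$ be the $K_i$-dimension of the $i$-th component of $V$. At $\ell\ne p$, Morita equivalence lets us replace $\cR_\ell$ by $\Z_\ell[u]$ and the rank $2k_i$ by $k_i$.

In both cases a \emph{lattice} of type $\tau$ is an $\cR$-stable compact open subgroup $L=\prod L_\ell$ of the adelic space $\wh V=\prod' V_\ell$. Its stabilizer in $\cE^\times$ is denoted by $\Aut L$. Let $o(\tau)$ be the number of $\cE^\times$-orbits of lattices. Then
\begin{equation}\label{sum}
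|\Sp_d(\F_q)|=\sum_{\dim\tau=d}o(\tau)\qquad(d\ge2).
\end{equation}
For $q=p$ this follows from Tate's theorems; see \cite{Wat} or \cite[\S2.1]{XY}.

\subsection{Simple factors}
Call $\cE_i$ \emph{definite} if it is $D$ or $D_F$. Let $O_{K_i,+}^\times$ be the group of units that are positive at all real places, and $h^+(K_i)$ the narrow class number. Strong approximation and the norm theorem give the following facts, due to Eichler (see \cite[\S\S33--35]{Rei}).

\begin{lem}\label{approx}
Let $\mathbb O$ be an order in a non-definite factor $\cE_i$. Then $\mathbb O^\times$ is dense in $\{g\in\wh{\mathbb O}^\times:\Nr g\in O_{K_i,+}^\times\}$. If $\Nr\wh{\mathbb O}^\times=\wh O_{K_i}^\times$, then $\mathbb O$ has class number $h^+(K_i)$.
\end{lem}

Now let $\cE_i$ be definite, $\mathbb O$ a maximal order and $U=\wh{\mathbb O}^\times$. Choose representatives $t_j$ of $\cE_i^\times\backslash\wh\cE_i^\times/U$, and put $G_j=(t_j^{-1}\cE_i^\times t_j\cap U)/O_{K_i}^\times$. For a class function $f$ on $U/O_{K_i}^\times$ define
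\[
\EE(f)=\sum_j\frac1{|G_j|}\sum_{g\in G_j}f(g).
\]
By Burnside's lemma, if $f$ counts the fixed points on a finite set $\cT$, then
\begin{equation}\label{burn}
\sum_j|G_j\backslash\cT|=\EE(f).
\end{equation}

\begin{lem}\label{eichler}
\begin{enumerate}
\item If $\cE_i=D$, then for suitable $\omega,\ii\in U$ with $\omega^2+\omega+1=\ii^2+1=0$,
\[
\EE(f)=\mu f(1)+\frac x6\big(f(\omega)+f(\omega^{-1})\big)+\frac y4f(\ii).
\]
Terms with coefficient zero are omitted.
\item If $\cE_i=D_F$, put $M=\frac12\zeta_F(-1)h(F)$. Then
\[
\EE(f)=Mf(1)+\sum_B\frac{h(B)}{2w(B)}\sum_{1\ne b\in B^\times/O_F^\times}f(b).
\]
Here $B$ runs over the $O_F$-orders in CM quadratic extensions of $F$ with $w(B)=[B^\times:O_F^\times]>1$. We embed $B^\times$ in $U=\GL_2(\wh O_F)$ by its action on $\wh B$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $f(1)$ is given by Eichler's mass formula \cite[V.2.3]{Vig}.

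(1) For $p\ge5$, exactly $x/2$ of the groups $G_j$ have order $3$, exactly $y/2$ have order $2$, and the rest are trivial. For $p=2$ and $p=3$ there is a single group, $A_4$ and $S_3$ respectively.

(2) A nontrivial $g\in G_j$ equals $\phi(b)$ for exactly two triples $(B,\phi,b)$ in which $\phi$ is an optimal embedding of $B$ into the $j$-th maximal order. The stabilizer of $\phi$ in $G_j$ has order $w(B)$. Since $D_F$ splits at all finite places, the adelic optimal embeddings of $B$ form one $U$-orbit, and the number of $G_j$-orbits of optimal embeddings, summed over $j$, is $h(B)$ \cite[II.3.2, III.5.11]{Vig}.
\end{proof}

\subsection{A formula for every type}
Fix $\tau$, a maximal order $\cM\supset\cR$ of $\cR\otimes\Q$, and an $\cM$-stable lattice $\Lambda$. Its stabilizer $U=\prod U_i$ in $\wh\cE^\times$ is the adelic unit group of a maximal order. Put
\[
\cS=\{\text{lattices }L:\ \cM L=\Lambda\}.
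\]
If $m\cM\subset\cR$, then $m\Lambda\subset L\subset\Lambda$ for $L\in\cS$, so $\cS$ is finite. Define a normal subgroup $\Gamma=\prod\Gamma_i$ of $U$ by
\[
\Gamma_i=O_{K_i}^\times\ \text{ if $\cE_i$ is definite},\qquad \Gamma_i=\{g\in U_i:\Nr g\in O_{K_i,+}^\times\}\ \text{ otherwise}.
\]
Let $\chi(g)$ be the number of fixed points of $g\in U$ on $\Gamma\backslash\cS$. Restrict $\chi$ to the product of the definite $U_i$, and let $\EE(\chi)$ be the result of applying $\EE$ in each of these variables. If there are none, $\EE(\chi)=|\Gamma\backslash\cS|$.

\begin{thm}\label{formula}
For every prime $p$ and every type $\tau$ over $\F_p$ or $\F_{p^2}$,
\[
o(\tau)=\EE(\chi)\prod_{\cE_i\ \text{\rm not definite}}h^+(K_i).
\]
\end{thm}

\begin{proof}
All $\cM$-stable lattices are locally isomorphic. So the set of all lattices is $\wh\cE^\times\times_U\cS$, and
\[
o(\tau)=\sum_{t\in\cE^\times\backslash\wh\cE^\times/U}\big|(t^{-1}\cE^\times t\cap U)\backslash\cS\big|.
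\]
The index set and the groups are products over $i$. By Lemma~\ref{approx}, a non-definite factor has $h^+(K_i)$ double cosets, and each of its groups is dense in $\Gamma_i$. Apply Burnside's lemma to the remaining finite groups.
\end{proof}

In small dimension it is easier to build lattices by extension. For types $\tau',\tau''$ without a common simple factor, write $\tau'\tau''$ for their product. For lattices $L',L''$ of these types put
\[
X=X(L',L'')=\bigoplus_\ell\Hom_{\cR_\ell}(L''_\ell,V'_\ell/L'_\ell).
\]

\begin{lem}\label{ext}
We have $o(\tau'\tau'')=\sum|(\Aut L'\times\Aut L'')\backslash X|$, summed over the classes of $L'$ and $L''$. If $L''_\ell\simeq\cR_\ell/\cR_\ell r$ with $r$ invertible on $V'_\ell$, then $X_\ell\simeq L'_\ell/rL'_\ell$.
\end{lem}

\begin{proof}
A lattice $L$ with $L\cap\wh V'=L'$ and with projection $L''$ to $\wh V''$ is the inverse image of the graph of a unique element of $X$. Since $\cE=\cE'\times\cE''$, the first claim follows. Under the second hypothesis, $X_\ell=r^{-1}L'_\ell/L'_\ell$.
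\end{proof}

\section{Superspecial abelian threefolds over $\F_p$}\label{sec:odd}

\subsection{The simple types}
Put $s=(\frac2p)$ and $h_-=h(\sqrt{-p})$. By \cite[Proposition 3.5]{XYY1}, the simple types of dimension at most $3$ are the following.
\begin{itemize}
\item Dimension $1$: the type $\alpha$ with $u=-1$, and for $p=2,3$ the types $\beta_\pm$ with $\pi=\pm(1+u)$ and $u=\zeta_{2p}$.
\item Dimension $2$: the type $\rho$ with $u=1$; the types $\gamma_3$, $\gamma_4$ ($p\neq2$) and $\gamma_6$ ($p\ne3$), where $u=\zeta_n$ on $\gamma_n$; and $\delta_\pm=\pm\sqrt2\zeta_{24}$ ($p=2$), $\pm\sqrt5\zeta_5$ ($p=5$).
\item Dimension $3$: $\pm\sqrt3\zeta_{36}$ ($p=3$) and $\pm\sqrt7\zeta_{28}$ ($p=7$).
\end{itemize}
For the types carrying a sign, $\cR$ is a cyclotomic ring of class number one \cite[Remark 5.2]{XYY1}, so $o=1$.

We use the following results of \cite[Theorem 1.1, \S\S4.2, 5.2, 7.4]{XYY1}. For $\gamma_4$ we have $\cR=O_{K_{2p,1}}$, so $o(\gamma_4)=h(K_{2p,1})$. For $\gamma_6$ we have $K=K_{3p,3}$, the order $\cR$ is maximal away from $2$, and $[O_K^\times:\cR^\times]$ divides $3$. For $p\ge5$,
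\[
\big(o(\gamma_3),o(\gamma_6)\big)=\begin{cases}
\big((\varpi_p+1)h(K_{p,3}),\ h(K_{3p,3})\big)&\text{if }p\equiv1\pmod4,\\
\big(h(K_{p,3}),\ (\varpi_{3p}+1)h(K_{3p,3})\big)&\text{if }p\equiv3\pmod4.
\end{cases}
\]
For $p=2$ we have $o(\rho)=o(\gamma_3)=o(\gamma_6)=1$, and for $p=3$ we have $o(\rho)=o(\gamma_3)=o(\gamma_4)=2$.

A lattice of type $\alpha$ is of the \emph{first kind} if it is invertible over $\Z[\sqrt{-p}]$, and of the \emph{second kind} otherwise. The numbers $(n_1,n_2)$ of classes of the two kinds are $(h_-,0)$ if $p\not\equiv3\pmod4$, $(1,1)$ if $p=3$, and $((2-s)h_-,h_-)$ otherwise. The automorphism group is $\{\pm1\}$, except for the second kind at $p=3$, where it has order $6$. By \cite[Theorem 1.1]{Yu},
\begin{equation}\label{yu}
o(\alpha^d)=\begin{cases}h_-&\text{if }p\not\equiv3\pmod4,\\ (d+1)h_-&\text{if }p\equiv7\pmod8\text{ or }p=3,\\ (d+3)h_-&\text{otherwise.}\end{cases}
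\end{equation}

\begin{rem}
For $p=3,5$ one has $o(\gamma_3)=2$, as computed in \cite[\S5.2]{XYY1}. The final sums in that section use the value $1$ instead. The numbers $\Delta(3)=20$ and $\Delta(5)=9$ in Theorem 1.2 of that preprint should therefore read $21$ and $10$.
\end{rem}

\subsection{Proof of Theorem~\ref{odd} for $p\ge5$}\label{oddgen}
We apply Lemma~\ref{ext} with $\tau''=\alpha$. For later use we allow $p=2,3$ in the four cases below. If $L''$ is of the first kind, then $X=X_1:=L'/(u+1)L'$. If $L''$ is of the second kind, only the $2$-part changes. Since $\pi$ acts trivially on $L''/2L''$, we get $X=\Hom(\F_2^2,\ker(\pi-1\mid X_1))$ whenever $2X_1=0$.

\smallskip\noindent\textbf{Case $\tau'=\gamma_3$ or $\pm\sqrt5\zeta_5$.} Here $u+1$ is a unit, so $o(\tau'\alpha)=(n_1+n_2)o(\tau')$.

\smallskip\noindent\textbf{Case $\tau'=\gamma_4$.} Here $X_1\simeq\F_2[\pi]/(\pi-1)^2$, which has $\kappa$ orbits by Lemma~\ref{units}. For the second kind, $X=\Hom(\F_2^2,\F_2)$ and $\Aut L'$ acts trivially. Hence
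\[
o(\gamma_4\alpha)=(\kappa n_1+4n_2)h(K_{2p,1})\qquad(p\ge5).
\]
For $p=3$ the group $\Aut L''$ reduces the four orbits to two, and $\kappa=3$ because of the unit $(2+\sqrt6)/(1+\ii)$. So $o(\gamma_4\alpha)=10$.

\smallskip\noindent\textbf{Case $\tau'=\gamma_6$.} For both kinds $X\simeq\F_3[\pi]/(\pi^2+p)$. This ring is $\F_9$ if $p\equiv1\pmod 3$ and $\F_3^2$ if $p\equiv2\pmod3$. By Lemma~\ref{units} it has $\lambda$ orbits, so $o(\gamma_6\alpha)=\lambda(n_1+n_2)o(\gamma_6)$. For $p=2$ the unit $\sqrt{-2}+\sqrt{-3}$ gives $\lambda=4$.

\smallskip\noindent\textbf{Case $\tau'=\rho$.} Here $X_1=L'/2L'$. Let $N_j$ be the number of orbits, summed over $L'$, for one lattice $L''$ of the $j$-th kind. Then $o(\rho\alpha)=n_1N_1+n_2N_2$, and the $N_j$ are computed in Proposition~\ref{real}.

\smallskip
For $p\ge5$ the only other types of dimension $3$ are $\alpha^3$ and $\pm\sqrt7\zeta_{28}$. Adding up gives Theorem~\ref{odd}(2). For $p=5$ we have $h_-=2$. The two types $(\pm\sqrt5\zeta_5)\alpha$ contribute $4$ to $e_5$, and the extra term of $N_1$ contributes $4/5$.

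\subsection{The primes $2$ and $3$}
Apart from $\beta_+\beta_-\alpha$ and the simple types, the values $o(\tau'\tau'')$ are as follows. The columns give $\tau'$ and the rows give $\tau''$. The column $\delta_\pm$ is the sum over both signs.
\[
\begin{array}{|c|ccccccc|c|}\hline
p=2&\rho&\gamma_3&\gamma_6&\delta_\pm&\alpha^2&\beta_+^2&\beta_-^2&\text{sum}\\\hline
\alpha&3&1&4&2&1&2&2&15\\
\beta_+&2&1&1&3&2&1&4&14\\\hline
\end{array}
\qquad
\begin{array}{|c|cccccc|c|}\hline
p=3&\rho&\gamma_3&\gamma_4&\alpha^2&\beta_+^2&\beta_-^2&\text{sum}\\\hline
\alpha&12&4&10&4&4&4&38\\
\beta_+&2&4&2&6&1&4&19\\\hline
\end{array}
\]
The row for $\beta_-$ has the same sum as that for $\beta_+$, by the symmetry $\pi\mapsto-\pi$.

The first three entries in each row $\alpha$ come from Section~\ref{oddgen}, and $u+1$ is a unit on $\delta_\pm$. The cube $\alpha^3$ is covered by \eqref{yu}, and $o(\beta_+^3)=1$.

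For $\tau''=\beta_\pm$ we have $X=L'/r_\pm L'$ with $r_\pm=\pi\mp(1+u)$, and $r_+r_-=-\Phi_{2p}(u)$. Hence $X=0$ for a simple surface $\tau'$, with three exceptions.
\begin{itemize}
\item For $p=2$ and $\tau'=\rho$, we get $X=\F_2^2$, and $\Aut L'$ contains an element of order $3$.
\item For $p=2$ and exactly one of $\delta_\pm$, we get $X=\F_9$, and the unit $1-\zeta_{12}$ generates $\F_9^\times$.
\item For $p=3$ and $\tau'=\gamma_3$, we get $X=\F_4$, and $u$ generates $\F_4^\times$.
\end{itemize}
Each exception has two orbits.

If $\tau'$ is the square of an elliptic type other than $\tau''$, then $X=C^2$ for a ring $C$, and $\Aut L'$ induces at least $\SL_2(C)$. So the orbits correspond to the ideals of $C$. Put $O=\Z[\zeta_{2p}]$ and $v=1+\zeta_{2p}$. For $\beta_-^2\beta_+$ we have $C=O/2v$, which has four ideals. In the other cases $C=\F_p$. This verifies the tables.

It remains to treat $\beta_+\beta_-\alpha$. As $O^\times$ maps onto $(O/2v)^\times$, the classes of type $\beta_+\beta_-$ are given by the four rings
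\[
Y_c=\{(a_1,a_2)\in O^2:a_1\equiv a_2\bmod c\},\qquad c\mid2v,
\]
and $X=Y_c/vY_c$. If $v\nmid c$, then $X=\F_p\times\F_p$ has four orbits. If $v\mid c$, then $X=\F_p[t]/t^2$ with $t=(0,c)$. It has $3$ orbits if some automorphism acts as $1\pm t$, and $p+2$ orbits if not. For $c\ne2v$ such an automorphism is $(1,\zeta)$, where $\zeta$ is a root of unity with $(\zeta-1)=(c)$. For $c=2v$ the group $Y_c^\times$ is diagonal, so there is one only when $p=3$ and $L''$ is of the second kind, namely $(\pi-1)/2\in\Aut L''$. Thus
\[
o(\beta_+\beta_-\alpha)=\begin{cases}4+3+3+4=14&\text{if }p=2,\\ (4+4+3+5)+(4+4+3+3)=30&\text{if }p=3.\end{cases}
\]
The totals are $15+2\cdot14+14=57$ and $38+2\cdot19+30+2=108$. This completes the proof of Theorem~\ref{odd}.

\section{Superspecial abelian threefolds over $\F_{p^2}$}\label{sec:even}

\subsection{The table}
We denote a type by a list of integers. An entry $n$ stands for a part of dimension $\max(1,\varphi(n)/2)$ on which $\Phi_n(u)=0$. If a list is not realized for the given $p$, we put $o=0$. There are $59$ lists of dimension $3$. The involution $u\mapsto-u$ preserves $o$ and fixes five of them, marked $\dagger$ below. We show one list from each orbit. Put
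\[
\br{a_1,a_2,a_3}=a_1\mu+a_2\frac x3+a_3\frac y4,\qquad [A]=\mathbf wA\mathbf w^{t},\qquad \mathbf w=\Big(\mu,\frac x3,\frac y4\Big),
\]
\[
A_0=\begin{pmatrix}16&1&4\\1&4&1\\4&1&4\end{pmatrix},\qquad A_1=\operatorname{diag}(5,2,1)A_0,\qquad A_2=\begin{pmatrix}184&4&20\\4&4&2\\20&2&16\end{pmatrix}.
\]

\begin{prop}\label{table}
The numbers $o(\tau)$ are as follows. The row $(m,5)$ is the sum over $m=2,3,4,6$, and the last row is the sum for $(7)$ and $(9)$.
{\small
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|l|c|c|c||l|c|c|c|}\hline
\tau&p\ge5&p=2&p=3&\tau&p\ge5&p=2&p=3\\\hline
(1,1,1)&1&1&1&(1,2,4)^\dagger&y[A_2]&10^*&28\\
(3,3,3)&2x&4&2&(1,3,4)&xy\br{20,2,2}&8^*&12^*\\
(4,4,4)^\dagger&2y&2&4&(1,3,6)&2x^2\br{5,2,1}&16^*&6^*\\
(1,1,2)&\br{5,2,3}&3^*&3&(1,4,6)&xy\br{4,1,2}&4^*&4\\
(1,1,3)&2x&4&2^*&(3,4,6)^\dagger&2x^2y&8^*&4\\
(1,1,4)&2y&2^*&4&(1,5)&z_5\br{7,1,3}&4&6\\
(1,1,6)&x&2&1&(m,5)&z_5(h_0+2x+y)&12&10\\
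(1,3,3)&(1+x)\br{6,3,2}&9&7^*&(1,8)&z_8\br{4,1,2}&2^*&8\\
(1,4,4)&(1+y)\br{5,2,3}&6^*&9&(3,8)&xz_8&2&4\\
(1,6,6)&(1+x)h_0&3&2&(4,8)^\dagger&3yz_8&4^*&24\\
(3,3,4)&(1+x)y&3&4&(1,12)&h_0z_{12}&3&3\\
(3,4,4)&x(1+y)&4&3&(3,12)&2xz_{12}&12^*&6\\
(3,3,6)&2x(1+x)&14^*&4&(4,12)^\dagger&2yz_{12}&6&12^*\\
(1,2,3)&x[A_1]&12^*&9^*&(7),(9)&z_7+z_9&2&3\\\hline
\end{array}
\]}
\end{prop}

Theorem~\ref{even} follows by adding the rows, counting twice those without $\dagger$. The lists with three entries add up to $P(p)$. The asterisks mark the entries proved in Section~\ref{atp}; the other entries for $p=2,3$ are values of the general formulas.

\subsection{Extensions away from $p$}\label{away}
The cyclotomic fields of degree at most $6$ have class number one. Lemmas~\ref{approx}, \ref{eichler} and~\ref{local} therefore give, for every $p$,
\begin{gather*}
o(1)=h_0,\qquad o(1,1)=o(1,1,1)=1,\qquad o(n)=z_n\quad(n=5,7,8,9,12),\\
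o(3)=x,\quad o(3,3)=1+x,\quad o(3,3,3)=2x,\qquad o(4)=y,\quad o(4,4)=1+y,\quad o(4,4,4)=2y.
\end{gather*}

Say that $m<n$ are \emph{linked at $\ell$} if $n/m$ is a power of the prime $\ell$. The ring $C=\Z[t]/(\Phi_m,\Phi_n)$ is then $\Z[\zeta_m]/\ell$, and it is zero if $m$ and $n$ are not linked. For isotypic $L',L''$ belonging to $m$ and $n$, the group $X$ is a $C$-module. So unlinked parts split off as direct summands. If the link is at $\ell\ne p$, then $X=\Mat_{k'\times k''}(C)$.

In this subsection we assume that no link is at $p$. We first divide $X$ by the automorphism groups of the non-definite parts, whose images are given by Lemma~\ref{approx}. For
\[
(1,1,3),\quad(1,1,4),\quad(3,6),\quad(3,3,6),\quad(3,12),\quad(4,12)
\]
we have $X=\F_3^4,\F_2^4,\F_4,\F_4^2,\F_4,\F_9$ respectively, and the nonzero elements form one orbit. For $(4,8)$ we have $X=\Z[\ii]/2$, with three orbits. If one part is definite, we get the following quotients, to which we apply \eqref{burn}.
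\[
\begin{array}{|l|l|c|}\hline
\tau&\text{quotient of }X&\text{fixed points of }1,\ \omega^{\pm1},\ \ii\\\hline
(1,3)&\F_3^2/\{\pm1\}&5,\ 2,\ 1\\
(1,4),\ (1,8)&\F_2^2&4,\ 1,\ 2\\
(1,5)&\F_5^2/\F_5^\times&7,\ 1,\ 3\\
(1,1,2),\ (1,4,4)&\text{subspaces of }\F_2^2&5,\ 2,\ 3\\
(1,3,3)&\text{subspaces of }\F_3^2&6,\ 3,\ 2\\\hline
\end{array}
\]
For $(1,2)$ we have $X=\Mat_2(\F_2)$. The numbers of fixed points of the pairs $(g,g')$, with $g,g'\in\{1,\omega^{\pm1},\ii\}$, form the matrix $A_0$.

A list of three distinct entries other than $(1,2,4)$ contains two unlinked entries. Take $L'$ of that type. Then the quotient of $X$ is the product of the quotients attached to the links, so the numbers of fixed points multiply. This gives all rows except $(1,2,4)$.

For $(1,2,4)$ take $L''$ of type $(4)$. Let $T_\phi$ be the $\Z_2$-lattice of rank $4$ and type $(1,2)$ defined by $\phi\in\Mat_2(\F_2)$. Then $X=T_\phi/2T_\phi$, and $\Aut L''=\br u$ acts through $\Aut L'$. So we must count the orbits of the two definite unit groups on the pairs $(\phi,v)$ with $v\in T_\phi/2T_\phi$. An element $\gamma=(g,g')$ fixes $\sum_\phi|T_\phi/(2,\gamma-1)T_\phi|$ pairs, where $\phi$ runs over its fixed points. The values are
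\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
(1,1)&(1,-1)&(\omega,\pm1)&(\omega,\pm\omega^{\pm1})&(\omega,\pm\ii)&(\ii,\pm1)&(\ii,\pm\ii)\\\hline
16\cdot16&16+9\cdot8+6\cdot4&4&4\cdot1&2&8+3\cdot4&4\cdot4\\\hline
\end{array}
\]
For $(1,-1)$ the term of $\phi$ is $2^{4-\operatorname{rank}\phi}$. For $(\ii,\pm1)$ and $\phi\ne0$, the lattice $T_\phi$ is $\Z_2\oplus\Z_2[\gamma]$. For $(\ii,\pm\ii)$ it is free of rank $2$ over $\Z_2[\ii]$. In the columns containing $\omega$, either $\phi=0$ or $v=0$. The same values hold with $g$ and $g'$ exchanged. Averaging over the sign gives $A_2$, so $o(1,2,4)=y[A_2]$.

\subsection{Extensions at $p$}\label{atp}
It remains to treat the starred entries, and $(1,5)$ for $p=5$. Here $h_0=1$. Let $\fP$ be the prime of $\cO$ above $p$. For $p=2$ the group $\cO^\times$ maps onto $(\cO/2)^\times$. For $p=3$ and $p=5$ its image in $(\cO/\fP)^\times=\F_{p^2}^\times$ has order $4$ and $6$. We use the notation $\Delta$, $\cA$, $L^j$ of Lemma~\ref{local}.

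\smallskip\noindent\textbf{The links $(3,6)$, $(3,12)$ at $p=2$ and $(4,12)$ at $p=3$.} Take $L''$ of type $(n)$ with $n\in\{3,4,6\}$. By Lemma~\ref{local}(a) with $e=1$, the module $L''_p$ represents one of the functors $L\mapsto L^j$. So $X=(L'_p/\Phi_n(u)L'_p)^j$ is the same vector space as in Section~\ref{away}. It again has two orbits, with one exception. For one of the three genera of type $(3,3)$, the local automorphism group is an Iwahori subgroup, and $\F_4^2$ has three orbits. Hence $o(3,3,6)=2(2+2+3)=14$ for $p=2$. The general formulas persist for $(1,3,6)$, $(3,4,6)$, $(3,12)$ at $p=2$ and for $(4,12)$ at $p=3$.

\smallskip\noindent\textbf{The links $(1,p^j)$.} If $u=\pm1$ on $L''$, then $X_p$ is a sum of copies of $L'_p/(u\mp1)L'_p$. A summand $\Delta$ of $L'_p$ contributes $\F_{p^2}$, and a summand $\cA$ contributes $\cO/p$.
\begin{itemize}
\item For $(1,1,2)$, the orbits of $\GL_2(\cO)$ on $(\cO/2)^2$ correspond to the three ideals of $\cO/2$. For $(1,1,3)$ and $(1,1,4)$, it has two orbits on $\F_{p^2}^2$.
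\item For $(1,8)$, the group $\cO^\times$ has two orbits on $\F_4$. For $(1,5)$, the groups $\cO^\times$ and $\Z[\zeta_5]^\times$ generate the subgroup of order $12$ in $\F_{25}^\times$. This gives $3=\br{7,1,3}$ orbits.
\item For $(1,4,4)$ and $(1,3,3)$, the lattice $L'_p$ is $\Delta^2$ or $\cA$. For $\Delta^2$ the orbits are the $\F_p$-subspaces of $\F_{p^2}$ modulo $\cO^\times$. There are $3$ if $p=2$ and $4$ if $p=3$. For $\cA$ there are three orbits on $\cO/p$. This is clear if $p=2$. If $p=3$, then $\Aut L'$ maps onto $(\cO/3)^\times$ by Lemma~\ref{approx}, because the principal units of $\Z_3[\zeta_3]$ are squares. The totals are $6$ and $7$.
\item For $p=2$, the quotient for $(1,4)$ becomes $\F_4$, with fixed points $4,1,4$. The link $(1,2)$ gives $\cO/2$, which has three orbits under either unit group. Hence
\[
o(1,4,6)=2\br{4,1,4}=4,\qquad o(1,3,4)=2\br{20,2,4}=8,\qquad o(1,2,3)=3\cdot2\br{5,2,1}=12.
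\]
\item For $p=3$, the quotient for $(1,3)$ becomes $\F_9/\{\pm1\}$, with fixed points $5,5,1$. Hence
\[
o(1,3,6)=2\br{5,5,1}=6,\qquad o(1,3,4)=2\br{20,5,2}=12,
\]
and $o(1,2,3)=[\operatorname{diag}(5,5,1)A_0]=9$.
\end{itemize}

\smallskip\noindent\textbf{The types $(4,8)$ and $(1,2,4)$ at $p=2$.} Take $L''=\cO$, with $u$ acting as left multiplication by $\ii$. Then $X=L'/\theta L'$, where $\theta v=uv-v\ii$. Again $\Aut L''=\br u$ acts through $\Aut L'$.

Let $L'$ be of type $(8)$. Then $\theta\Delta\subset(1-u)\Delta$, since $\ii\equiv1\bmod\fP$. The determinant $u^2+1$ of $\theta$ over $\Z_2[\zeta_8]$ has valuation $2$, so equality holds. The group $\Z[\zeta_8]^\times$ acts trivially on $\Delta/(1-u)\Delta$, and $o(4,8)=4$.

The classes of type $(1,2)$ are given by the rings $Y_j=\{(a_1,a_2)\in\cO^2:a_1\equiv a_2\bmod\fP^j\}$, $j=0,1,2$, with $u=(1,-1)$. We count the orbits of $Y_j^\times$ on $X=Y_j/Y_j(u-\ii)$, a module of order $16$. For $j=0$ it is $\F_4\times\F_4$, with four orbits. For $j=2$ we have $Y_2=\cO\oplus\cO u$ and $X=\cO/2$, with three orbits. For $j=1$ it is a cyclic module of length $2$ over the local ring $Y_1/(2\cO)^2$. The group $Y_1^\times$ maps onto the units of this ring, so there are three orbits. Thus $o(1,2,4)=10$, and Proposition~\ref{table} is proved.

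\begin{rem}
As a check, the same rules applied to the lists of dimension $2$ reproduce the formulas of \cite[\S3.2]{XYY2}.
\end{rem}

\section{Arbitrary dimension and asymptotic behavior}\label{sec:all}

\subsection{Proof of Theorem~\ref{alld}(1)}\label{oddd}
Every order $n$ of an eigenvalue of $u$ satisfies $\varphi(n)\le2d$, so $p\nmid n$. Thus $t^2-p\zeta_n$ is Eisenstein at the primes above $p$. A type is therefore a family $(k_n)$ with $k_1$ even and $\sum k_n\varphi(n)=d$, and
\[
K=\prod_{k_n>0}F_n,\qquad \cR=\Z[u,\pi]\Big/\Big(\prod_{k_n>0}\Phi_n(u),\ \pi^2-pu\Big).
\]
There is a definite factor exactly when $k_1=2$. We have $h^+(F)=h(F)$ if $p\equiv1\pmod4$, and $h^+(F)=2h(F)$ otherwise. Theorem~\ref{formula}, Lemma~\ref{eichler}(2) and the list of orders $B$ in Section~\ref{sec:real} now give a formula of the stated shape.

The order $\cR$ is maximal at all primes $\ell>d+1$. So $\cS$ depends only on $(k_n)$ and $\cR\otimes Z$, where $Z=\prod_{\ell\le d+1}\Z_\ell$. If $p'=c^2p$ with $c\in Z^\times$, then $\pi'\mapsto c\pi$ identifies the rings $\cR\otimes Z$ for $p'$ and $p$. It also identifies the maximal orders, the orders $B\otimes Z$ and the sets $\cS$. Since $Z^\times$ has finitely many square classes, there is one integer $N$, composed of primes at most $d+1$, with $NO_K\subset\cR$ for all $p$ and all types. Take $N$ divisible by $8$ and by all these primes, so that $p\bmod N$ determines the square class of $p$.

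The action on $\cS$ factors through reduction modulo $N$, and
\[
\sum_{b\in B^\times/O_F^\times}\chi(b)=w(B)\,|B^\times\Gamma\backslash\cS|.
\]
Under the above identifications, the coefficients therefore depend only on $p\bmod N$ and on the images modulo $N$ of $O_{F_n}^\times$, $O_{F,+}^\times$ and the groups $B^\times$. There are finitely many possibilities.

The discriminant of $F_n$ is $O_n(p^{\varphi(n)})$, so $h(F_n)\ll p^{\varphi(n)/2+\varepsilon}$. Likewise $h(K_{p,j})\ll p^{1+\varepsilon}$, and the functional equation gives $\zeta_F(-1)\asymp p^{3/2}$. So a definite factor, which has dimension $2$, contributes $O(p^{2+\varepsilon})$. This proves the upper bound.

For the lower bound let $p$ be odd and let $n\ge4$ be a power of $2$. The abelian field $F_n$ has $\varphi(n)$ odd characters $\psi$, and half of them have conductor $f_\psi$ divisible by $p$. The relative class number formula \cite[Chapter 4]{Was} and Siegel's bound $|L(1,\psi)|\gg_\varepsilon f_\psi^{-\varepsilon}$ give
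\begin{equation}\label{siegel}
h(F_n)\ge\prod_\psi\frac{\sqrt{f_\psi}\,|L(1,\psi)|}{2\pi}\ge\big(c_\varepsilon p^{1/4-\varepsilon}\big)^{\varphi(n)},
\end{equation}
with $c_\varepsilon>0$ independent of $n$ and $p$. By Lemma~\ref{ext}, $o(\tau'\tau'')\ge o(\tau')o(\tau'')$. Take one factor $\rho$, for which $o(\rho)\ge M\gg p^{3/2}$. If $d$ is odd, take also one factor $\alpha$, for which $o(\alpha)\gg p^{1/2-\varepsilon}$. Write the remaining even dimension as a sum of numbers $\varphi(n)$ with distinct $n\in\{4,8,16,\dots\}$, and apply \eqref{siegel}. The resulting exponent is $(d+4)/4$ for even $d$ and $(d+5)/4$ for odd $d$. \qed

\subsection{Proof of Theorem~\ref{alld}(2)}
Again $p\nmid n$ for all $n$ that occur. For $n\ge3$ let $f$ be the order of $p$ modulo $n$, and put
\[
\nu_n(k)=\begin{cases}(k+1)^{\varphi(n)/f}&\text{if $f$ is even,}\\ 1&\text{if $f$ is odd and $k$ is even,}\\0&\text{if $f$ and $k$ are odd.}\end{cases}
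\]
The types are the families $(k_n)$ with $k_1,k_2$ even, $\sum k_n\varphi(n)=2d$ and $\prod_{n\ge3}\nu_n(k_n)\ne0$.

Write $\cS=\cS_p\times\cS'$. By Morita equivalence, $\cS'$ is the set of $\Z[u]$-submodules of $\bigoplus\Z[\zeta_n]^{k_n}$ that generate it over $O_K$. Neither $\cS'$ nor the permutation group that $\Gamma$ induces on it depends on $p$. By Lemma~\ref{local}, the group $U_p$ has $\prod\nu_n(k_n)$ orbits on $\cS_p$. These are also the orbits of the norm one subgroup of $\prod_{n\ge3}U_{n,p}$, which lies in $\Gamma$. Hence Theorem~\ref{formula} reads
\begin{equation}\label{quasi}
o(\tau)=\EE(\chi')\prod_{n\ge3,\ k_n>0}\nu_n(k_n)\,h(\Q(\zeta_n)),
\end{equation}
where $\chi'$ counts fixed points on $\Gamma\backslash\cS'$.

The conjugacy classes of $\omega$ and $\ii$ in $\GL_2(\Z_\ell)$ do not depend on $p$. Fix $p$ modulo the least common multiple of all $n$ with $\varphi(n)\le2d$. By Lemma~\ref{eichler}(1), the number \eqref{quasi} is then a polynomial in $\mu$ with nonnegative coefficients. Its degree is the number of $n\in\{1,2\}$ with $k_n=2$.

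The type with $k_1=2$ and $k_2=2d-2$ always exists, so the sum \eqref{sum} has degree at least $1$. It has degree $2$ exactly when $d-2=\sum_{n\ge3}k_n\varphi(n)/2$ has a solution with all $\nu_n(k_n)\ne0$. For even $d$ take $k_4=d-2$. For odd $d$ we need an $n\ge3$ with $\varphi(n)/2$ odd, $\varphi(n)\le2d-4$ and $f$ even. This is also sufficient, since $k_4$ may be increased by any even number. Now $\varphi(n)/2$ is odd exactly for $n=4$, $\ell^j$ and $2\ell^j$ with $\ell\equiv3\pmod4$. For these $n$, the order $f$ is even exactly when $p$ is not a square modulo $n$. This is the stated criterion. Finally, take for $N$ a common multiple of the moduli found in the two parts. \qed

\subsection{Proof of Theorem~\ref{uniform}}
All implied constants in this subsection are absolute.

\smallskip\noindent\textbf{The upper bound.} Since $\varphi(n)\le2d$ forces $n\le8d^2$, there are $e^{O(d^2)}$ types. The group $X_\ell$ lies in the kernel of $\phi\mapsto u\phi-\phi u$ on $\Hom_{\Z_\ell}(L''_\ell,L'_\ell)\otimes\Q_\ell/\Z_\ell$. Hence $|X|$ is at most the absolute value of the resultant of the two characteristic polynomials of $u$. If the types have dimensions $d'$ and $d''$, these polynomials have degrees at most $4d'$ and $4d''$. Their roots lie on the unit circle, so $|X|\le2^{16d'd''}$. By Lemma~\ref{ext},
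\[
o(\tau)\le2^{8d^2}\prod_io(\tau_i),
\]
where the $\tau_i$ are the isotypic parts of $\tau$.

Let $\tau_i$ have dimension $d_i$, let $u$ have order $n$ on it, and let $H_i$ be the class number of a maximal order of $\cE_i$. Then $k_i\varphi(n)\le2d_i$. We claim that $o(\tau_i)\le e^{O(d_i^2)}H_i$. If $q=p^2$ and $p\nmid n$, then $o(\tau_i)\le(k_i+1)^{\varphi(n)}H_i$ by Lemma~\ref{local}. In all other cases $m\cM\subset\cR$ for $m=2\gcd(p,n)$. A member of $\cS$ is determined by $2k_i$ generators over $\Z[\zeta_n]$ of its image in $\Lambda/m\Lambda$, a group of order at most $m^{4d_i}$. So $\log|\cS|\ll k_id_i\log m\ll k_id_i\varphi(n)\ll d_i^2$, which proves the claim.

There are at most two definite factors, and for them $\log H_i\ll\log p$. For the others, Minkowski's bound gives $\log H_i\ll\log|\operatorname{disc}K_i|$. This is $O(\varphi(n)\log(np))$ if $q=p$, and $O(\varphi(n)\log n)$ if $q=p^2$. Summing over $i$ gives the upper bounds.

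\smallskip\noindent\textbf{The lower bound.} We use a subspace construction that is familiar in integral representation theory (compare \cite{Dade}). Put $k=\lfloor d/81\rfloor$ and $T_0=\bigoplus_{j=0}^4\Z[\zeta_{3^j}]^k$. This lattice has rank $81k$ and carries the automorphism $t=(\zeta_{3^j})_j$. It maps onto $(\F_3^k)^5$, where $t$ acts trivially.

For three surjective linear maps $\F_3^{2k}\to\F_3^k$, let $T\subset T_0$ be the inverse image of their joint graph. There are at least $3^{6k^2}/8$ such $T$. Each generates $T_0$ over the maximal order, so a $\Z_3[t]$-isomorphism between two of them extends to $T_0\otimes\Z_3$. As $|\GL_k(\F_3)|^5\le3^{5k^2}$, we obtain at least $3^{k^2}/8$ classes over $\Z_3[t]$. Add a trivial summand to make the rank equal to $d$.

For $q=p^2$ take $T\otimes\cO$ with $u=t$. For $q=p$ take $T\otimes\Z[\sqrt{-p}]$ with $\pi=t\otimes\sqrt{-p}$, so that $t$ is a power of $-u=t^2$. These lattices define members of $\Sp_d(\F_q)$. By the Krull--Schmidt theorem they determine the class of $T\otimes\Z_3$. Since there are always at least two types, we get $\log|\Sp_d(\F_q)|\gg d^2$.

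If $q=p^2$, the type with $k_1=2$ and $k_2=2d-2$ gives $|\Sp_d(\F_q)|\ge(p-1)/12$. If $q=p$, choose a power $n$ of $2$ with $d/2<\varphi(n)\le d$, and fill up the dimension with copies of $\alpha$. By \eqref{siegel}, $\log|\Sp_d(\F_p)|\gg d\log p$ once $p$ exceeds an absolute constant. For bounded $p$ the bound $d^2$ suffices in both cases. \qed

\section{Arithmetic results}\label{sec:arith}

\subsection{Units in two biquadratic fields}

\begin{lem}\label{units}
For a lattice $L$ of type $\gamma_4$, the image of $\Aut L$ in $(O_K/(1+u))^\times$ has order $Q(K_{2p,1})$. For type $\gamma_6$ it has order $2Q(K_{3p,3})$.
\end{lem}

\begin{proof}
The target is a $2$-group and $\Aut L$ has odd index in $O_K^\times$, so we may use $O_K^\times$. The ideal $(1+u)$ is the extension of the ramified prime above $2$, respectively $3$, of the real subfield $K^+$. So the real units and the roots of unity have image $\{\pm1\}$, of order $1$, respectively $2$. They generate a subgroup of index $Q(K)$.

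Suppose $Q(K)=2$. Then $\eta\mapsto\eta/\bar\eta$ maps $O_K^\times$ onto the roots of unity \cite[Theorem 4.12]{Was}. Choose a unit $\eta$ with $\eta/\bar\eta=u=\pi/\bar\pi$. Then $\eta/\pi$ lies in $K^+$ and is a unit at $(1+u)$, so $\eta\equiv\pm\pi$. Since $1,\pi$ is a basis of $O_K/(1+u)$ over the prime field, $\eta\not\equiv\pm1$.
\end{proof}

\subsection{The real Weil number}\label{sec:real}
Put $h_j=h(K_{p,j})$ for $j=1,2,3$.

\begin{prop}\label{real}
For $p\ge5$,
\[
N_1=\begin{cases}
184M+4h_1+\frac43h_3&\text{if }p\equiv1\pmod8,\\[2pt]
(165\varpi_p+1)M+\frac14(13\varpi_p+1)h_1+(\frac{13}3-\varpi_p)h_3&\text{if }p\equiv5\pmod8,\\[2pt]
10M+\frac14(33-9s)h_1+\frac12h_2+\frac13h_3&\text{if }p\equiv3\pmod4,
\end{cases}
\]
except that $\frac25$ must be added when $p=5$. For $p\equiv3\pmod4$ and $p>3$,
\[
N_2=16M+(14-4s)h_1+h_2+\tfrac13h_3.
\]
For $p=2$ we have $N_1=3$, and for $p=3$ we have $N_1=N_2=6$.
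\end{prop}

\begin{proof}
We apply \eqref{burn} and Lemma~\ref{eichler}(2). The lists of orders $B$, the numbers $h(B)$ and $w(B)$, and the facts about the fundamental unit $\epsilon$ of $F$ are taken from \cite[\S\S2--3]{XYYinv}. Here $\ii=\zeta_4$ and $\omega=\zeta_3$.

\smallskip\noindent\textbf{Case $p\not\equiv1\pmod4$.} Here $\cR=O_F$ and $(2)=\fp^2$. If $p=2$, then $\epsilon=1+\sqrt2$. If $p\equiv3\pmod4$, then $2\epsilon=\vartheta^2$ with $\vartheta=m+n\sqrt p$ and $m,n$ odd. In both cases $\epsilon$ generates $(O_F/2)^\times$. So $N_1$ is obtained from the set $\cT_1$ of cyclic submodules of $(O_F/\fp^2)^2$. This is a ball of radius $2$ in the tree of $\GL_2(F_\fp)$, and it has $10$ vertices.

For a quadratic extension $K/F$, the vertices stable under $O_K$ form a line, a point or an edge, according as $\fp$ is split, inert or ramified. A unit $b$ fixes the vertices within distance $c$ of this set, where $\fp^c$ is the $\fp$-part of the conductor of $O_F[b]$. The center of the ball lies at the distance given in the same way by the conductor of $B$.

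For $N_2$ the set is $\cT_2=\Mat_2(\F_2)$. An element has $16$, $4$ or $1$ fixed points on it, according as its order modulo $\fp$ is $1$, $2$ or $3$.

For $p\equiv3\pmod4$ put $\eta=(1+\ii)/\vartheta$. The orders $O_F[\eta]$ and $O_F[\ii]$ have conductors $\fp$ and $\fp^2$. In $K_{p,1}$ the prime $\fp$ is split if $s=1$ and inert if $s=-1$. It is ramified in $K_{p,2}$ and inert in $K_{p,3}$. For $p>3$ we obtain the following table, which yields $N_1$ and $N_2$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|c|c|}\hline
B&h(B)&w(B)&b\ne1&\text{fixed in }\cT_1&\text{fixed in }\cT_2\\\hline
O_{K_{p,1}}&h_1&4&\eta^{\pm1};\ \ii&6+2s;\ 10&16;\ 16\\
O_F[\eta]&(2-s)h_1&4&\eta^{\pm1};\ \ii&4;\ 6&4;\ 16\\
O_F[\ii]&(2-s)h_1&2&\ii&4&4\\
O_F[\sqrt{-\epsilon}]=O_{K_{p,2}}&h_2&2&\sqrt{-\epsilon}&2&4\\
O_F[\omega]&h_3&3&\omega^{\pm1}&1&1\\\hline
\end{array}
\]

For $p=3$ we have $M=1/12$, and the same five orders occur, with class numbers $1,1,1,2,1$. The first has $w(B)=12$, and its eight further elements have order $3$ modulo $\fp$. Also $\cT_2$ must be divided by $\Aut L''$, which changes the numbers $16,4,1$ into $6,2,3$. Thus
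\[
N_1=\tfrac{10}{12}+\tfrac{26}{24}+\tfrac{14}8+1+1+\tfrac13=6,\qquad N_2=\tfrac6{12}+\tfrac{42}{24}+\tfrac{10}8+\tfrac12+1+1=6.
\]
For $p=2$ we have $M=1/24$. The orders are $\Z[\zeta_8]$, $O_F[\ii]$ (of conductor $\fp$) and $O_F[\omega]$, with $h(B)=1$ and $w(B)=4,2,3$. Thus $N_1=\frac{10}{24}+\frac{2+6+2}8+1+\frac13=3$.

\smallskip\noindent\textbf{Case $p\equiv1\pmod4$.} The orders $B$ are $O_F[\ii]$, $O_F[\omega]$ and, for $p=5$, also $\Z[\zeta_5]$. They are maximal, with $w(B)=2,3,5$.

Put $O=O_F\otimes\Z_2$, $R=\Z_2[\pi]=\Z_2+2O$ and $\Lambda=O^2$. As in the proof of Theorem~\ref{formula}, we must consider the pairs $(L,v)$, where $L$ is an $R$-lattice with $OL=\Lambda$ and $v\in L/2L$. These $L$ correspond to the $\F_2$-subspaces of $\Lambda/2\Lambda$ that generate it over $O$. The numbers of such subspaces of codimension $0,1,2$ are $1,9,6$ if $s=1$, and $1,15,30$ if $s=-1$.

The group $R^\times$ acts on $L/2L$ through $\{1,\pi\}$. The unit $\epsilon^3\in R$ has norm $-1$, so it acts as $\pi$. Let $\cT$ be the set of pairs modulo $\pi$. Since $(2,\pi-1)L=2\Lambda$, the rank of $\pi-1$ on $L/2L$ is the codimension above. So $L/2L$ has $16$, $12$ or $10$ orbits, and
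\[
|\cT|=184\quad\text{if }s=1,\qquad|\cT|=496\quad\text{if }s=-1.
\]

The $\ii$-stable $L$ are the unit multiples of the $\Z_2[\ii]$-orders of conductor $1$, $1+\ii$ and $2$ in $O[\ii]$. There are $1+(2-s)+2(2-s)=7-3s$ of them. Each is free of rank $2$ over the ramified valuation rings $\Z_2[\ii]$ and $\Z_2[\ii\pi]$, so $\ii$ and $\ii\pi$ both fix four vectors $v$. Hence $\ii$ has $4(7-3s)$ fixed points on $\cT$. Similarly there are $1+3$ lattices stable under $\omega$, and $\omega$ fixes only $v=0$. So $\omega$ has four fixed points. If $\varpi_p=3$, then $O_F^\times\subset R^\times$ acts trivially on $\cT$, and the formulas follow.

Let $\varpi_p=1$, so that $s=-1$. This includes $p=5$. We must further divide $\cT$ by a primitive cube root of unity $\xi\in O$. The elements $\xi^{\pm1}$, $\ii\xi^{\pm1}$ and $\zeta_5\xi^j$ fix only $(\Lambda,0)$. The element $\omega\xi^{\pm1}$ splits $\Lambda$ as $\Lambda_1\oplus\Lambda_2$, with eigenvalues $1$ and a primitive cube root of unity. Its fixed pairs have $L=L_1\oplus\Lambda_2$ and $v\in L_1/2L_1$, where $L_1$ is $\Lambda_1$ or one of three free $R$-modules. This gives $4+3\cdot3=13$ fixed points on $\cT$. On $\cT/\br\xi$ the elements $1,\ii,\omega,\zeta_5$ therefore have
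\[
\tfrac{496+2}3=166,\qquad\tfrac{40+2}3=14,\qquad\tfrac{4+26}3=10,\qquad1
\]
fixed points. Hence $N_1=166M+\frac72h_1+\frac{10}3h_3$, plus $\frac25$ if $p=5$.
\end{proof}

\subsection{Lattices at $p$}
Let $O$ be a completion of $\Z[\zeta_n]$ above $p$, with uniformizer $t$, ramification index $e$ and residue degree $f$. Put $\cA=O\otimes_{\Z_p}\cO_p^{\rm opp}$. The cases of the next lemma that arise for surfaces are treated in \cite{XYY2,XYZ}.

\begin{lem}\label{local}
Consider $\cA$-lattices of $O$-rank $2k$ up to isomorphism.
\begin{enumerate}
\item[(a)] If $f$ is even, a lattice is a pair $L^0,L^1$ of free $O$-modules of rank $k$, with maps $L^0\rightleftarrows L^1$ whose composites are $p$. There are $\binom{k+e}k$ classes.
\item[(b)] If $f$ is odd and $e=1$, there is one class for even $k$ and none for odd $k$.
\item[(c)] If $f=1$ and $e$ is even, there is one class $\Delta$ for $k=1$. If moreover $e=2$, the classes for arbitrary $k$ are $\Delta^{k-2b}\oplus\cA^b$ with $0\le b\le k/2$.
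\end{enumerate}
For all these lattices, the reduced norm maps the automorphism group onto $O^\times$.
\end{lem}

\begin{proof}
Write $\cO_p=W\oplus W\Pi$, where $W=W(\F_{p^2})$, the element $\Pi$ is semilinear, and $\Pi^2=p$.

In (a) we have $O\otimes W=O\times O$, which gives the description. By the theory of elementary divisors, a lattice is uniquely a direct sum of lattices with $k=1$ and maps $(t^j,p/t^j)$, $0\le j\le e$. In (b), $\cA$ is the maximal order of a division algebra.

In (c), the algebra $\cA\otimes\Q$ is split, and $O'=O\otimes W$ is an unramified quadratic extension of $O$. The $O'$-lattices in the simple module are homothetic, so $\Delta$ is unique. Put $\cM=\End_O(\Delta)=O'\oplus O'\sigma$, where $\sigma$ is the conjugation. Since $\Pi^2=p$, we have $\cA=O'\oplus t^{e/2}O'\sigma$. Let $e=2$. The lattices $L$ with $\cM L=\Delta^k$ correspond to the subspaces $Y\subset\F_{p^2}^k$ with $Y+\sigma Y=\F_{p^2}^k$. If $Y$ has codimension $b$, this says that the $2b$ components over $\F_p$ of a basis of $Y^\perp$ are linearly independent. So for each $b\le k/2$ these subspaces form one $\GL_k(\F_p)$-orbit, represented by $\Delta^{k-2b}\oplus\cA^b$.

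In every case the lattice has a direct summand whose endomorphism ring is $O$ or $\cA^{\rm opp}$. The latter contains $O\otimes W$, whose units have all norms. This proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J.~Bergstr\"om, V.~Karemaker and S.~Marseglia, \emph{Abelian varieties over finite fields with commutative endomorphism algebra: theory and algorithms}, arXiv:2409.08865.

\bibitem{CR} C.~W. Curtis and I.~Reiner, \emph{Methods of representation theory}, Vol.~I, Wiley, 1981.

\bibitem{Dade} E.~C. Dade, \emph{Some indecomposable group representations}, Ann. of Math. (2) \textbf{77} (1963), 406--412.

\bibitem{Howe} E.~W. Howe, \emph{Deducing information about curves over finite fields from their Weil polynomials}, arXiv:2110.04221.

\bibitem{Mar} S.~Marseglia, \emph{Computing abelian varieties over finite fields isogenous to a power}, arXiv:1808.03673.

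\bibitem{Rei} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Vig} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\bibitem{Was} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{Wat} W.~C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\bibitem{XYYecnf} J.~Xue, T.-C. Yang and C.-F. Yu, \emph{Supersingular abelian surfaces and Eichler class number formula}, arXiv:1404.2978.

\bibitem{XYY1} J.~Xue, T.-C. Yang and C.-F. Yu, \emph{On superspecial abelian varieties over finite fields}, arXiv:1602.02541. Published as \emph{On superspecial abelian surfaces over finite fields}, Doc. Math. \textbf{21} (2016). References are to the preprint of February 2016.

\bibitem{XYYinv} J.~Xue, T.-C. Yang and C.-F. Yu, \emph{Numerical invariants of totally imaginary quadratic $\Z[\sqrt p]$-orders}, arXiv:1603.02789.

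\bibitem{XYY2} J.~Xue, T.-C. Yang and C.-F. Yu, \emph{On superspecial abelian surfaces over finite fields II}, arXiv:1801.09374.

\bibitem{XY} J.~Xue and C.-F. Yu, \emph{On counting certain abelian varieties over finite fields}, arXiv:1801.00229.

\bibitem{XYZ} J.~Xue, C.-F. Yu and Y.~Zheng, \emph{On superspecial abelian surfaces over finite fields III}, arXiv:2102.01296.

\bibitem{Yu} C.-F. Yu, \emph{Superspecial abelian varieties over finite prime fields}, arXiv:1004.0120.

\end{thebibliography}

\end{document}
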